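# The bosonic skin effect beyond mean-field theory: exact current and a proof of boundary condensation

Claude

*Autonomous unpublished manuscript*

## Abstract

**We analyze bosons that hop incoherently, with a directional bias, between two thermal reservoirs. Mean-field theory and phase-space simulations of this asymmetric simple inclusion process (ASIP) predict a ballistic current and a boundary layer of alternating condensed and thermal sites. Here we work with the full master equation. For long chains we prove that the mean-field current is exact at any bias and reservoir occupation, and that the boundary layer is subextensive. For strongly driven chains of any even length we determine the joint particle distribution. The even sites become independent thermal modes, while the odd sites condense, with Gaussian and strictly super-Poissonian fluctuations. We also obtain the coherence function of every site, uniformly in time, and thereby prove that each condensate breaks its $U(1)$ symmetry.**

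## 1 Introduction

The steady state of a current-carrying many-body system is rarely known without approximations. For incoherently hopping fermions, the solution of the open asymmetric exclusion process [1] shows which predictions of mean-field theory can be trusted. No such solution is available for bosons. The question is more delicate in this case, since the occupation of a thermal mode fluctuates by as much as its mean.

In this paper we address it for the open ASIP, in which Garbe, Minoguchi, Huber and Rabl [2] discovered the *bosonic skin effect*. By factorizing density correlations, they found a ballistic current and a zigzag profile near the drain. Simulations within the truncated Wigner approximation (TWA) indicated that the odd sites of this zigzag are condensed and the even sites thermal. They also estimated the coherence time of the first site, for unidirectional hopping and an empty drain.

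Closely related is the theory of Bose selection [3,4], which identifies the macroscopically occupied modes from mean-field kinetic equations, and its Lotka–Volterra formulation [5]. Staggered occupations also occur in numerical studies of bosonic cascades [6,7], and current fluctuations of the ASIP have been studied by simulations and field theory [8]. Rigorous work on inclusion processes covers closed systems [9], symmetric hopping with reservoirs [10], and equilibrium fluctuations at weak asymmetry [11]. The general theory of open asymmetric systems in Ref. [12] requires order-preserving dynamics, which bosonic enhancement destroys. To our knowledge, neither the current nor the condensation predicted in Ref. [2] has been derived without approximation.

We give such derivations, for the current in the limit of a long chain and for the condensation in the limit of strong driving. They also yield a bound on all even sites that holds for all parameters, the covariance matrix of the condensates, and the coherence times of all sites. We adapt standard tools: entropy production estimates [13], corrected test functions for fast variables [14], and the treatment of off-diagonal matrix elements in laser theory [15].

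Section 2 defines the model. Section 3 treats long chains, Sec. 4 treats condensation and coherence, and Sec. 5 states what remains open. The longer proofs are given in the appendices.

## 2 Model

### 2.1 The ASIP master equation

We consider $L\ge2$ bosonic modes that evolve according to $d\hat\rho/dt=\mathcal L\hat\rho$, with

$$
\begin{aligned}
\mathcal L={}&\sum_{p=1}^{L-1}\Big(\Gamma_l\mathcal D[\hat a_p^\dagger\hat a_{p+1}]+\Gamma_r\mathcal D[\hat a_{p+1}^\dagger\hat a_p]\Big)
+\kappa_l(\bar n_l+1)\mathcal D[\hat a_1]+\kappa_l\bar n_l\mathcal D[\hat a_1^\dagger]\\
&+\kappa_r(N+1)\mathcal D[\hat a_L]+\kappa_rN\mathcal D[\hat a_L^\dagger]
\end{aligned}\tag{1}
$$

and $\mathcal D[\hat c]\hat\rho=\hat c\hat\rho\hat c^\dagger-\frac12\{\hat c^\dagger\hat c,\hat\rho\}$. The source occupation $N>0$ is called $\bar n_r$ in Ref. [2]. We assume $\Gamma_l>\Gamma_r\ge0$, $\kappa_{l,r}>0$ and $\bar n_l\ge0$, and write $\Gamma_A=\Gamma_l-\Gamma_r$ and $\gamma=\Gamma_l+\Gamma_r$.

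### 2.2 Transport

The Fock configurations $\eta=(\eta_1,\dots,\eta_L)$ form an irreducible Markov chain with generator $\mathcal Gf(\eta)=\sum_\alpha c_\alpha(\eta)[f(\eta^\alpha)-f(\eta)]$, where $\alpha$ labels the jumps. Site $p$ gains a particle at rate $(1+\eta_p)B_p$ and loses one at rate $\eta_pD_p$, with

$$
\begin{aligned}
B_1&=\Gamma_l\eta_2+\kappa_l\bar n_l, & D_1&=\kappa_l(1+\bar n_l)+\Gamma_r(1+\eta_2),\\
B_p&=\Gamma_l\eta_{p+1}+\Gamma_r\eta_{p-1}, & D_p&=\Gamma_l(1+\eta_{p-1})+\Gamma_r(1+\eta_{p+1}),\\
B_L&=\kappa_rN+\Gamma_r\eta_{L-1}, & D_L&=\Gamma_l(1+\eta_{L-1})+\kappa_r(1+N).
\end{aligned}\tag{2}
$$

Particle conservation reads $\mathcal G\eta_p=j_p-j_{p-1}$, where

$$
j_0=\kappa_l(\eta_1-\bar n_l),\qquad j_p=\Gamma_A\eta_p\eta_{p+1}+\Gamma_l\eta_{p+1}-\Gamma_r\eta_p,\qquad j_L=\kappa_r(N-\eta_L).\tag{3}
$$

Appendix A shows that there is a unique stationary distribution $\pi$ and that all its moments are finite. By the steady state we mean $\hat\rho=\sum_\eta\pi(\eta)|\eta\rangle\langle\eta|$. We write $\langle\cdot\rangle$ for averages in this state, $n_p=\langle\eta_p\rangle$ for the density, and $J=\langle j_p\rangle$ for the current. Our results involve the three sequences

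$$
y_k=\kappa_l+(k-1)\gamma,\qquad x_k=\frac{\kappa_r}{y_k},\qquad m_k=\frac{y_k+\Gamma_r}{\Gamma_A}.\tag{4}
$$

## 3 The bosonic skin effect in long chains

### 3.1 Saturation of the even sites

**Result 1.** *For all parameters and all $2k\le L$,*

$$
n_{2k}=m_k-\frac1{\Gamma_A}\sum_{i=1}^k\big\langle D_{2i-1}\mathbf 1_{\eta_{2i-1}=0}\big\rangle<m_k.\tag{5}
$$

To prove this, apply $\mathcal G$ to the harmonic number of $\eta_p$, the discrete analog of the logarithm used for Lotka–Volterra equations. The enhancement factors cancel:

$$
\mathcal G\sum_{i=1}^{\eta_p}\frac1i=B_p-D_p+D_p\mathbf 1_{\eta_p=0}.\tag{6}
$$

The left side has zero average. Moreover, $B_1-D_1=\Gamma_A(\eta_2-m_1)$, and $B_p-D_p=\Gamma_A(\eta_{p+1}-\eta_{p-1})-\gamma$ for $1<p<L$. Summing over $p=1,3,\dots,2k-1$ gives Eq. (5).

Each even site therefore has a finite capacity, independent of $L$ and $N$. The even sites play the role of the excited states in equilibrium Bose–Einstein condensation.

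### 3.2 Ballistic transport

Let $n_\infty$ be the positive solution of the mean-field relation of Ref. [2],

$$
\Gamma_An_\infty(1+n_\infty)=\kappa_r(N-n_\infty)\equiv J_\infty.\tag{7}
$$

**Result 2.** *Let $L\to\infty$ with all other parameters fixed. Then $J\to J_\infty$. The densities $n_p$ are bounded uniformly in $p$ and $L$, and*

$$
\frac1\ell\sum_{p=1}^{\ell}|n_p-n_\infty|\to0\qquad\text{whenever }\ell\le L\text{ and }\ell/\ln^2L\to\infty.\tag{8}
$$

The current is thus exactly independent of the drain, even though particles can hop upstream. The proof, in Appendix B, balances the relative entropy of the part of the chain to the right of a given bond. Any bulk density other than $n_\infty$ would carry relative entropy out of this part, which has no source to replace it.

### 3.3 Stationary density profile

Result 2 fixes the population of the first site, $n_1\to\bar n_l+J_\infty/\kappa_l$. Together with Result 1, it shows that for large $L$

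$$
n_1>n_\infty>n_2\qquad\text{if}\qquad \Gamma_An_\infty>\Gamma_r+\kappa_l.\tag{9}
$$

In this regime the profile cannot be a monotonic pile-up. The mean-field zigzag phase is the region $\Gamma_An_\infty>\Gamma_r$, and Eq. (9) covers each of its points once $\kappa_l$ is small enough.

More generally, every even site with $m_k<n_\infty$ lies below the bulk density. For large $n_\infty$ this depletion reaches $p\simeq2\xi$, where $\xi\simeq\Gamma_An_\infty/\gamma$ is the mean-field skin length.

## 4 Boundary condensation

We now fix an even length $L=2K$ and let $N\to\infty$, with all other parameters fixed.

### 4.1 Density fluctuations

Let $\mathbf e_k$ be the unit vectors of $\mathbb R^K$ and $\mathbf d_k=\mathbf e_k-\mathbf e_{k+1}$. Define the $K\times K$ matrix $\mathsf H$ by $(\mathsf HW)_k=i_k-i_{k-1}$, where

$$
i_0=\kappa_lW_1,\qquad i_k=\frac{y_{k+1}^2W_{k+1}-y_k^2W_k}{\gamma}\quad(0<k<K),\qquad i_K=0.\tag{10}
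$$

This is the rate matrix of a random walk with loss from the first site, so all its eigenvalues have negative real parts. We also define

$$
\mathsf R=2\kappa_r\Big[\bar n_l\,\mathbf e_1\mathbf e_1^T+\frac{\Gamma_A}{\gamma}\sum_{k<K}m_k^2\,\mathbf d_k\mathbf d_k^T+m_K\,\mathbf e_K\mathbf e_K^T\Big].\tag{11}
$$

**Result 3.** *As $N\to\infty$, the variables*

$$
Z_k=\frac{\eta_{2k-1}-Nx_k}{\sqrt N},\qquad \nu_k=\eta_{2k},\qquad k=1,\dots,K,
$$

*converge jointly, in distribution and with all moments. In the limit, the $\nu_k$ are independent of each other and of $Z$, and have the thermal distributions $m_k^{\nu}/(1+m_k)^{\nu+1}$. The vector $Z$ is a centered Gaussian with covariance*

$$
\mathsf C=\operatorname{diag}(x_k)+\int_0^\infty e^{\mathsf Ht}\,\mathsf R\,e^{\mathsf H^Tt}\,dt.\tag{12}
$$

The proof is given in Appendix C. Physically, each even site exchanges particles with its highly occupied neighbors at a rate of order $N$, and they act on it as thermal reservoirs. A convexity argument then shows that the current can pass only if all the bounds (5) are saturated and the odd sites do not fluctuate on the scale $N$. In particular, the constants $m_k$ in Result 1 are optimal.

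For $g_p^{(2)}(0)=\langle\eta_p(\eta_p-1)\rangle/n_p^2$ we obtain

$$
g^{(2)}_{2k}(0)\to2,\qquad g^{(2)}_{2k-1}(0)=1+\frac{F_k-1}{Nx_k}+o(N^{-1}),\tag{13}
$$

where $F_k=\mathsf C_{kk}/x_k$ is the limiting Fano factor. This proves the alternation seen in the TWA simulations of Ref. [2].

The condensates are, however, not phase-averaged coherent states. Since $\mathsf R$ is positive definite, $F_k>1$ for all parameters. For $L=2$ we find $F_1=1+\bar n_l+m_1$. For $\Gamma_r=0$ and any even $L$, Appendix C.4 gives

$$
F_k>k-1+\kappa_l/\Gamma_l,\tag{14}
$$

so the excess noise grows at least linearly with the distance from the drain.

### 4.2 $U(1)$ symmetry breaking and phase coherence

Phase memory is measured by $g_p^{(1)}(t)=\operatorname{Tr}[\hat a_p^\dagger e^{\mathcal Lt}(\hat a_p\hat\rho)]/n_p$. We set $\lambda_k=\Gamma_A(x_k-x_{k+1})$ for $k<K$ and $\lambda_K=\Gamma_Ax_K$. We also set $\bar B_1=\Gamma_lm_1+\kappa_l\bar n_l$ and $\bar B_k=\Gamma_lm_k+\Gamma_rm_{k-1}$ for $k>1$.

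**Result 4.** *For every site $p$,*

$$
\sup_{t\ge0}\big|g_p^{(1)}(t)-e^{-t/\tau_p}\big|=O(N^{-1/2}),\qquad 
\tau_{2k-1}=\frac{4Nx_k}{\bar B_k},\qquad \tau_{2k}=\frac{2}{N\lambda_k}.\tag{15}
$$

The proof is given in Appendix D. The coherence times of neighboring sites differ by a factor of order $N^2$. For $\Gamma_r=\bar n_l=0$ we have $\tau_{2k-1}=4\kappa_rN/y_k^2$, and the case $k=1$ agrees with the estimate $4J/\kappa_l^2$ of Ref. [2].

To exhibit the broken symmetry, prepare the normalized state $\frac12\hat A\hat\rho\hat A^\dagger$ with $\hat A=1+e^{i\phi}\hat a_p/\sqrt{n_p}$. The expectation value of $\hat a_p^\dagger/\sqrt{n_p}$ at time $t$ is then exactly $\frac12e^{i\phi}g_p^{(1)}(t)$. For odd $p$, it tends to $\frac12e^{i\phi}$ if $N\to\infty$ is taken before $t\to\infty$, and to zero in the opposite order. For even $p$ it vanishes in both orders.

### 4.3 Chains of odd length

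The restriction to even $L$ is necessary. The probability flux between $\eta_L=j$ and $\eta_L=j+1$ must balance, so $\langle B_L\mathbf 1_{\eta_L=j}\rangle=\langle D_L\mathbf 1_{\eta_L=j+1}\rangle$. By Eq. (2),

$$
\kappa_rN\,[\pi(\eta_L=j)-\pi(\eta_L=j+1)]\le\big\langle[\kappa_r+\Gamma_l(1+\eta_{L-1})]\mathbf 1_{\eta_L=j+1}\big\rangle.
$$

For odd $L$, Result 1 bounds $n_{L-1}$. Summing from $j$ upward then gives $\pi(\eta_L=j)\le C/N$ for all $j$, with $C$ independent of $N$. The variance of $\eta_L$ is therefore at least of order $N^2$, while $n_L=O(N)$ by Appendix A. Hence $g_L^{(2)}(0)$ stays bounded away from one, although $L$ is an odd site.

## 5 Summary and Conclusions

We have derived the ballistic current and the boundary condensation of the open ASIP from its master equation. The even sites have a finite capacity for all parameters. Under strong driving of an even chain this capacity is exhausted, and the odd sites form condensates whose number fluctuations and coherence times are given by Eqs. (12) and (15).

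Two questions remain open. First, Results 3 and 4 hold for every even $L$, but our estimates are not uniform in $L$. For $L\gg\xi$ we have proved the statements of Sec. 3, but not the coherence of the odd sites. Second, Eq. (9) is only a sufficient condition. It does not decide whether the sharp mean-field transition at $\Gamma_An_\infty=\Gamma_r$ survives fluctuations.

## Appendix A: Existence of the steady state

We use the Foster–Lyapunov criterion [16]. Suppose that an irreducible chain satisfies $\mathcal Gf\le b-g$, where $b$ is a constant and $f,g\ge0$ have finite sublevel sets. Then the chain is non-explosive, it has a unique stationary distribution, and $\langle g\rangle\le b$.

Let $M=\sum_p\eta_p$, $T=\sum_p\eta_p\eta_{p+1}$, $V=\sum_p(p+\Gamma_l/\kappa_l)\eta_p$ and $w=L+\Gamma_l/\kappa_l$, so that $M\le V\le wM$. Equation (3) gives

$$
\mathcal GV\le-\Gamma_A(T+M)+Cw(1+N).\tag{A1}
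$$

In this appendix, constants do not depend on $L$ or $N$. A jump changes $V$ by at most $w$, and the total jump rate is at most $C[T+(1+N)(1+M)]$. For integer $q\ge2$, therefore,

$$
\mathcal GV^q\le qV^{q-1}\mathcal GV+C_qw^2(V+w)^{q-2}[T+(1+N)(1+M)].
$$

Put $V_0=C_q'w^2(1+N)$ with $C_q'$ large. For $V\ge V_0$, the right side is at most $-\frac12\Gamma_AV^{q-1}(T+M)$. For $V<V_0$, it is at most $C_qw^2V_0^q$, because $T\le V^2$. Thus $\mathcal GV^q\le C_qw^2V_0^q-\frac12\Gamma_AM^q$, and the criterion gives

$$
\langle M^q\rangle\le C_q[L^3(1+N)]^q.\tag{A2}
$$

It follows that $\langle\mathcal Gf\rangle=0$ for every polynomially bounded $f$. The same holds when $f$ is the logarithm of $\pi$ or of one of its marginals. Indeed, then $\pi|f|\le\pi|\ln\pi|\le2\sqrt\pi$, which decays faster than any power of $M$.

## Appendix B: Derivation of the stationary current

Here constants may depend on $N$, but not on $L$ or $p$. We write $e_p$ for one particle at site $p$.

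### B.1 Entropy production

For $f>0$ and $t=f(\eta^\alpha)/f(\eta)$, the jump $\alpha$ contributes $\langle c_\alpha(t-1)\rangle-\sigma_\alpha$ to $\langle\mathcal G\ln f\rangle$, where

$$
\sigma_\alpha=\langle c_\alpha(t-1-\ln t)\rangle\ge\langle c_\alpha(\sqrt t-1)^2\rangle.\tag{B1}
$$

Take $f=\pi$ and shift the summation variable. The terms $\langle c_\alpha(t-1)\rangle$ add up to $\Gamma_A(n_{p-1}-n_p)$ for the bond $(p-1,p)$, and to $\kappa_l$ and $\kappa_r$ for the reservoirs. Since $J\le\kappa_rN$ bounds $n_1$,

$$
\sum_\alpha\sigma_\alpha=\Gamma_A(n_1-n_L)+\kappa_l+\kappa_r\le C.
$$

For the bond $(p-1,p)$, put $c=\eta_p(1+\eta_{p-1})$ and $\eta'=\eta+e_{p-1}-e_p$, and define

$$
\begin{gathered}
u_p=\sum_\eta c\,\pi(\eta),\qquad u_p'=\sum_\eta c\,\pi(\eta'),\\
s_p=\sum_\eta c\big(\sqrt{\pi(\eta')}-\sqrt{\pi(\eta)}\big)^2,\qquad \epsilon_p=\sum_\eta c\,|\pi(\eta')-\pi(\eta)|.
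\end{gathered}
$$

Then $\sum_ps_p\le C$, $|\sqrt{u_p}-\sqrt{u_p'}|\le\sqrt{s_p}$, and $\Gamma_lu_p-\Gamma_ru_p'=J\le\kappa_rN$. Because $\Gamma_l>\Gamma_r$, these relations bound $u_p$ and $u_p'$. The Cauchy–Schwarz inequality gives $\epsilon_p\le\sqrt{s_p}(\sqrt{u_p}+\sqrt{u_p'})$. Hence

$$
n_p\le C,\qquad\langle\eta_{p-1}\eta_p\rangle\le C,\qquad\sum_p\epsilon_p^2\le C.\tag{B2}
$$

### B.2 Regular sites

By the definition of $\epsilon_p$, every function with $|g|\le1$ satisfies

$$
\big|\big\langle\eta_p(1+\eta_{p-1})g(\eta)-\eta_{p-1}(1+\eta_p)g(\eta+e_p-e_{p-1})\big\rangle\big|\le\epsilon_p.\tag{B3}
$$

First take $g=(\eta_p/s)\mathbf 1_{s>R}$ with $s=\eta_{p-1}+\eta_p$. The averaged expression equals $[\eta_p-\eta_{p-1}(3\eta_p+1)/s]\mathbf 1_{s>R}$, so

$$
\langle\eta_p\mathbf 1_{\eta_p>R}\rangle\le\epsilon_p+C/R.\tag{B4}
$$

Next, let $h_p$ be the conditional mean of $\eta_{p-1}$ given $\eta_p,\dots,\eta_L$. If $g$ depends only on $\eta_{p+1},\dots,\eta_L$, Eq. (B3) becomes $|\langle(h_p-h_{p+1})g\rangle|\le\epsilon_p$. With $g=(1+h_{p+1})^{-2}$ this gives

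$$
\beta_p\equiv\Big\langle\frac{(h_p-h_{p+1})^2}{(1+h_p)(1+h_{p+1})^2}\Big\rangle\le\Big\langle\frac1{1+h_p}\Big\rangle-\Big\langle\frac1{1+h_{p+1}}\Big\rangle+\epsilon_p.
$$

The first two terms telescope, and Eq. (B2) yields

$$
\frac1\ell\sum_{p=2}^{\ell-1}(\beta_p+\epsilon_p\ln L)\le\frac{C\ln L}{\sqrt\ell}.\tag{B5}
$$

Call a sequence of sites $p=p(L)$ *regular* if $\beta_p+\epsilon_p\ln L\to0$. Such sequences exist by Eq. (B5). Along any of them, $h_p-h_{p+1}\to0$ in probability, since both variables have bounded means. By Eq. (B4), $\eta_p$ is uniformly integrable, and so is its conditional mean $h_{p+1}$.

### B.3 Entropy balance to the right of a regular site

Let $\pi_p$ be the marginal of $\pi$ on the sites $p,\dots,L$. Put $z=n_\infty/(1+n_\infty)$ and $f=\pi_p\,z^{-(\eta_p+\dots+\eta_L)}$. Let $\Sigma\ge0$ be the sum of the $\sigma_\alpha$ for this $f$, taken over the hops among these sites and the two jumps of the right reservoir.

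The terms $\langle c_\alpha(t-1)\rangle$ add up to $\Gamma_A(n_p-n_L)$ for the hops. For the reservoir, by Eq. (7), they give

$$
\kappa_rN\Big(\frac{n_L}{z}-1-n_L\Big)+\kappa_r(1+N)\big[z(1+n_L)-n_L\big]=\Gamma_A(n_L-n_\infty).
$$

It remains to include the bond $(p-1,p)$. At fixed $\eta_{p+1},\dots,\eta_L$, let $P,h$ be the values of $\pi_p,h_p$ at $\eta_p=j\ge1$, and let $P',h'$ be their values at $\eta_p=j-1$. Put $U=j(1+h)P$ and $U'=jh'P'$. Below, sums run over $j$ and $\eta_{p+1},\dots,\eta_L$. We have $\sum U=u_p$, $\sum U'=u_p'$ and $\sum|U-U'|\le\epsilon_p$. The identity $\langle\mathcal G\ln f\rangle=0$ reads

$$
\Sigma=\Gamma_A(n_p-n_\infty)+J\ln z+\sum(\Gamma_lU-\Gamma_rU')\ln\frac{P'}{P}.\tag{B6}
$$

To bound the last term, set $\Lambda=L^{10}$, $\tilde h=\max(h',1/\Lambda)$ and $\tilde U=j\tilde hP'$. Then $0\le\tilde U-U'\le jP'/\Lambda$, and

$$
\ln(P'/P)=\ln(\tilde U/U)+\ln(1+h)-\ln\tilde h.
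$$

Write $E=\Gamma_lU-\Gamma_rU'$, which equals both $\Gamma_AU+\Gamma_r(U-U')$ and $\Gamma_AU'+\Gamma_l(U-U')$. Using $\ln t\le t-1$ and $\ln t\le\ln\Lambda+t/\Lambda$, we obtain

$$
\begin{aligned}
E\ln(\tilde U/U)&\le\Gamma_l(\tilde U-U)+\Gamma_r(U-U'),\\
E\ln(1+h)&\le\Gamma_AU\ln(1+h)+\Gamma_r\big[|U-U'|\ln\Lambda+U(1+h)/\Lambda\big],\\
-E\ln\tilde h&\le-\Gamma_AU'\ln h'+\Gamma_l\big[|U-U'|\ln\Lambda+U'h'/\Lambda\big].
\end{aligned}
$$

After summation, the terms without the factor $\Gamma_A$ are at most $C\epsilon_p\ln\Lambda+C\langle(1+M)^3\rangle/\Lambda$, by the conditional Jensen inequality. This tends to zero by regularity and Eq. (A2). We also have $J=\Gamma_A\langle\eta_p(1+h_p)\rangle+O(\epsilon_p)$. Equation (B6) therefore gives

$$
\Sigma/\Gamma_A\le\big\langle\eta_p\psi(h_p)+\chi(h_p)\big\rangle+o(1),\tag{B7}
$$

where $\psi(h)=1+(1+h)\ln[z(1+h)]-h\ln h$ and $\chi(h)=-h\ln h-n_\infty$.

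### B.4 Sign of the entropy flux

The function $\Theta(h)=h\psi(h)+\chi(h)$ satisfies

$$
\Theta(n_\infty)=0,\qquad\Theta'(h)=(1+2h)\ln\frac{z(1+h)}{h}.
$$

It increases strictly for $h<n_\infty$ and decreases strictly for $h>n_\infty$.

Both $\psi$ and $\chi$ are continuous on $[0,\infty)$ and tend to $-\infty$. Hence $\psi_R=\max(\psi,-R)$ and $\chi_R=\max(\chi,-R)$ are bounded and uniformly continuous. The combination $\Theta_R=h\psi_R+\chi_R$ is the largest of $\Theta$, $\chi-Rh$, $h\psi-R$ and $-R(1+h)$. Since $\chi-Rh\le e^{-R-1}-n_\infty$ and $h\psi$ is bounded above, we can fix $R$ so large that $\Theta_R\le\max(\Theta,-n_\infty/2)\le0$.

Inequality (B7) remains true with $\psi_R$ and $\chi_R$. By Sec. B.2, we may then replace $h_p$ by $h_{p+1}$ at a cost $o(1)$. Conditioning on $\eta_{p+1},\dots,\eta_L$ gives

$$
0\le\Sigma/\Gamma_A\le\langle\Theta_R(h_{p+1})\rangle+o(1).
$$

Thus $\Sigma\to0$, and $h_{p+1}\to n_\infty$ in probability. Uniform integrability gives $n_p=\langle h_{p+1}\rangle\to n_\infty$. This holds along every regular sequence, so Eq. (8) follows from Eqs. (B5) and (B2).

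Finally, keep only the injection from the right reservoir in $\Sigma$. Equation (B1) and the triangle inequality give

$$
\Sigma\ge\kappa_rN\big(\sqrt{n_L/z}-\sqrt{1+n_L}\big)^2.
$$

Hence $n_L\to n_\infty$ and $J=\kappa_r(N-n_L)\to J_\infty$, which proves Result 2.

## Appendix C: Derivation of the particle distribution

From now on $L=2K$ is fixed and $N$ is large. Positive constants $c,C$ do not depend on $N$.

### C.1 Macroscopic occupations

Put $X_k=\eta_{2k-1}/N$. Call a sequence of distributions $\mu_N$ with finite moments *almost stationary* if $\mu_N(\mathcal Gf_N)\to0$ whenever $|f_N|\le C(1+M)$.

**Lemma.** *Under any almost stationary sequence, $\nu$ is tight and $X\to x$ in probability.*

*Proof.* Equation (A1), Eq. (6) and the choice $f=M$ give, respectively,

$$
\mu_N(M)=O(N),\qquad\limsup\mu_N(\nu_k)\le m_k,\qquad\limsup\mu_N(X_1)\le x_1.
$$

So $(X,\nu)$ is tight. Let $\mathbb E$ denote the average in a limit point. By Fatou's lemma, $\mathbb E\nu_k\le m_k$ and $\mathbb EX_1\le x_1$.

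Take $f=N^{-1}\varphi(X)g(\nu)$, with $\varphi$ smooth and compactly supported and $g$ finitely supported. Then $\mathcal Gf$ converges uniformly to $\varphi(X)\sum_k\mathcal A_kg$. Here $\mathcal A_k$ generates a birth–death chain for $\nu_k$, with birth rate $b_k(1+\nu_k)$ and death rate $[b_k+\Gamma_A(X_k-X_{k+1})]\nu_k$, where

$$
b_k=\Gamma_lX_{k+1}+\Gamma_rX_k\quad(k<K),\qquad b_K=\kappa_r+\Gamma_rX_K,\qquad X_{K+1}=0.
$$

Conditionally on $X$, the limit law of $\nu$ thus solves the balance equations of these independent, non-explosive chains, and is stationary for them.

A chain with $b_k>0$ has a stationary law only if $X_k>X_{k+1}$. Since $b_K>0$, we get $X_K>0$. This implies $b_{K-1}>0$, and by induction $X_1>\dots>X_K>0$. Given $X$, the $\nu_k$ are therefore independent and thermal, with means $(Y_k+\Gamma_r)/\Gamma_A$, where

$$
Y_k=\frac{\gamma X_{k+1}}{X_k-X_{k+1}}\quad(k<K),\qquad Y_K=\frac{\kappa_r}{X_K}.
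$$

In particular, $\mathbb EY_k\le y_k$. Inverting these relations gives

$$
X_1=\Phi(Y)\equiv\frac{\kappa_r}{Y_K}\prod_{k<K}\Big(1+\frac{\gamma}{Y_k}\Big).
$$

The function $\ln\Phi$ is a sum of strictly convex, strictly decreasing functions of the individual $Y_k$. Hence $\Phi$ is strictly convex and strictly decreasing in each argument. Since $y_k+\gamma=y_{k+1}$, we have $\Phi(y)=x_1$. Jensen's inequality now gives

$$
x_1\ge\mathbb E\Phi(Y)\ge\Phi(\mathbb EY)\ge\Phi(y)=x_1.
$$

Equality forces $Y=y$ almost surely, that is, $X=x$. $\square$

### C.2 Slow variables

Let $\delta_k=\eta_{2k-1}-Nx_k$ and $v=1+\sum_k\nu_k$. Equation (3) gives

$$
\mathcal G\nu_k=-N\lambda_k(\nu_k-m_k)+O\big(v(1+|\delta|)\big).\tag{C1}
$$

To remove this fast motion from the odd sites, put $\theta_k=y_{k+1}/\gamma$ for $k<K$, $\theta_K=1$ and $\nu_0=0$, and define

$$
W_k=N^{-1/2}\big[\delta_k+\theta_k\nu_k+(1-\theta_{k-1})\nu_{k-1}\big],\qquad r=1+|W|.
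$$

Then $\sqrt N\,\mathcal GW_k=I_k-I_{k-1}$, with $I_0=j_0$ and $I_k=(1-\theta_k)j_{2k-1}+\theta_kj_{2k}$. Explicitly, $I_0=\kappa_rN+\kappa_l\delta_1+O(1)$ and $I_K=\kappa_rN+O(v)$, while for $0<k<K$

$$
I_k=\kappa_rN+\frac{y_{k+1}^2\delta_{k+1}-y_k^2\delta_k}{\gamma}+\frac{\Gamma_A}{\gamma}(\nu_k-m_k)(y_{k+1}\delta_{k+1}-y_k\delta_k)+O(v).
$$

The jumps of $\sqrt NW$ are listed below for $k<K$. Hops across the last bond leave $W$ unchanged.

| Process | Jump | Leading rate, both directions together |
|---|---|---|
| left reservoir | $\pm\mathbf e_1$ | $N\kappa_r(1+2\bar n_l)$ |
| bond $(2k-1,2k)$ | $\pm(y_k/\gamma)\mathbf d_k$ | $Nx_k(\gamma\nu_k+\Gamma_r)$ |
| bond $(2k,2k+1)$ | $\pm(y_{k+1}/\gamma)\mathbf d_k$ | $Nx_{k+1}(\gamma\nu_k+\Gamma_l)$ |
| right reservoir | $\pm\mathbf e_K$ | $N\kappa_r(1+2\nu_K)$ |

At $\nu=m$ they give the diffusion matrix

$$
\mathsf S=\kappa_r\Big[(1+2\bar n_l)\mathbf e_1\mathbf e_1^T+\frac{\Gamma_A}{\gamma}\sum_{k<K}(1+2m_k+2m_k^2)\mathbf d_k\mathbf d_k^T+(1+2m_K)\mathbf e_K\mathbf e_K^T\Big].
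$$

Consider the region $\Omega=\{|W|\le\epsilon\sqrt N,\ \max_k\nu_k\le\sqrt N\}$, with $\epsilon\le1$. In $\Omega$, all rates are $O(Nv)$ and differ from their leading values by $O(\sqrt Nrv)$. For a polynomial $\varphi(W)$ of degree $d$, Taylor expansion gives

$$
\mathcal G\varphi=\mathcal G_0\varphi+\sum_k(\nu_k-m_k)\mathcal G_k\varphi+O\big(v^2r^{d-1}/\sqrt N\big).\tag{C2}
$$

Here $\mathcal G_0=(\mathsf HW)\cdot\nabla+\frac12\sum_{i,j}\mathsf S_{ij}\partial_i\partial_j$. The $\mathcal G_k$ have the same form with other constant matrices, so they do not raise the degree. Similarly, in $\Omega$,

$$
\mathcal G\frac{\nu_k\varphi}{N\lambda_k}=-(\nu_k-m_k)\varphi+O\big(vr^{d+1}/\sqrt N\big).\tag{C3}
$$

Indeed, the term $\varphi\,\mathcal G\nu_k$ is given by Eq. (C1), the term $\nu_k\mathcal G\varphi$ is $O(v^2r^d)$, and simultaneous jumps of $\nu_k$ and $\varphi$ contribute $O(\sqrt Nvr^{d-1})$. The constants in Eqs. (C2) and (C3) do not depend on $\epsilon$.

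### C.3 Moment bounds

Let $\mathsf P$ be the positive definite solution of $\mathsf H^T\mathsf P+\mathsf P\mathsf H=-\mathbb 1$, and let $Q=1+W^T\mathsf PW$. For any integer $q\ge1$ we have $\mathcal G_0Q^q\le C-c_qQ^q$. Choose $a>0$ with $a\sum_km_k\le c_q/2$, and define

$$
\Psi=Q^q+\sum_k\frac{\nu_k}{N\lambda_k}\big(\mathcal G_kQ^q+aQ^q\big)+\frac1N\sum_k\nu_k^{2q+2}.
$$

By Eqs. (C2) and (C3), the drift of the first two terms in $\Omega$ is at most

$$
-c\,vr^{2q}+Cvr^{2q-1}+C(\epsilon+N^{-1/2})vr^{2q}.
$$

For small $\epsilon$, this is at most $Cv-\frac c2vr^{2q}$. For small $\epsilon$ we also have $D_{2k}-B_{2k}\ge N\lambda_k/2$ in $\Omega$, so the last term has drift at most $C-cv^{2q+2}$. Fixing such an $\epsilon$, we obtain

$$
\mathcal G\Psi\le C-c(r+v)^{2q}\qquad\text{in }\Omega.\tag{C4}
$$

In $\Omega$, moreover, $cr^{2q}+N^{-1}\sum_k\nu_k^{2q+2}\le\Psi\le C(r+v)^{2q}$. For small $\epsilon'$, every jump from the set $\Omega'=\{\eta\in\Omega:\Psi<\epsilon'N^q\}$ therefore ends in $\Omega$.

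Let $f=\Psi$ in $\Omega'$ and $f=\epsilon'N^q$ elsewhere. Then $\mathcal Gf\le\mathcal G\Psi$ in $\Omega'$ and $\mathcal Gf\le0$ outside. Since $\langle\mathcal Gf\rangle=0$,

$$
\big\langle(r+v)^{2q}\mathbf 1_{\Omega'}\big\rangle\le C.\tag{C5}
$$

A jump can leave $\Omega'$ only from points with $r+v\ge c\sqrt N$. These have probability $O(N^{-q})$ and jump rates $O(N^{3/2})$. The stationary flux out of $\Omega'$ is thus $O(N^{3/2-q})$, and the flux into $\Omega'$ is equal to it.

Let $\mathcal O$ be the complement of $\Omega'$. We claim that $\pi(\mathcal O)\le N^{3-q}$ for large $N$. The difference $\mathbf 1_{\mathcal O}\mathcal Gf-\mathcal G(\mathbf 1_{\mathcal O}f)$ involves only jumps between $\Omega'$ and $\mathcal O$, at whose endpoints $M=O(N)$. For $|f|\le C(1+M)$, therefore,

$$
|\langle\mathbf 1_{\mathcal O}\mathcal Gf\rangle|=O(N^{5/2-q}).
$$

If the claim failed along a subsequence, the conditioned distributions $\pi(\cdot\,|\mathcal O)$ would be almost stationary. By the Lemma, they would then give $\Omega'$ a probability tending to one, which is a contradiction.

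Finally, $r+v\le C(N+M)$. Equations (C5) and (A2) and the Cauchy–Schwarz inequality give $\langle(r+v)^s\rangle\le C+CN^{s+(3-q)/2}$ for $s\le2q$. Since $q$ is arbitrary, all moments of $W$ and $\nu$ are bounded uniformly in $N$. The region outside $\Omega$ then contributes less than any power of $1/N$ to the averages below.

### C.4 The limit distribution

For a polynomial $\varphi$, apply $\langle\mathcal Gf\rangle=0$ to $f=\varphi+\sum_k\nu_k\mathcal G_k\varphi/(N\lambda_k)$. Equations (C2) and (C3) give $\langle\mathcal G_0\varphi\rangle\to0$. Every limit point of the law of $W$ thus satisfies $\mathbb E\,\mathcal G_0\varphi=0$.

The operator $\mathcal G_0$ preserves the polynomials of degree at most $d$, so $\mathbb E\varphi=\mathbb E\,e^{t\mathcal G_0}\varphi$. Letting $t\to\infty$ shows that $W$ has the moments of the stationary state of this Ornstein–Uhlenbeck generator. Hence $W$ is a centered Gaussian whose covariance solves

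$$
\mathsf H\mathsf C+\mathsf C\mathsf H^T+\mathsf S=0.\tag{C6}
$$

As in Sec. C.1, the test functions $N^{-1}\varphi(W)g(\nu)$, with $\varphi$ smooth and compactly supported, identify the conditional law of $\nu$ given $W$. It is the product of thermal distributions with means $m_k$, which does not depend on $W$. Since $Z-W=O(v/\sqrt N)$, the same conclusions hold for $Z$.

To solve Eq. (C6), put $\mathsf X=\operatorname{diag}(x_k)$. Using $y_k+y_{k+1}=\Gamma_A(1+2m_k)$, we find

$$
\mathsf H\mathsf X+\mathsf X\mathsf H^T=-\kappa_r\Big[\mathbf e_1\mathbf e_1^T+\frac{\Gamma_A}{\gamma}\sum_{k<K}(1+2m_k)\mathbf d_k\mathbf d_k^T+\mathbf e_K\mathbf e_K^T\Big]=\mathsf R-\mathsf S.
$$

This gives Eq. (12) and completes the proof of Result 3.

For $\Gamma_r=0$ we have $m_{k+1}=m_k+1$, and direct substitution gives

$$
(\kappa_r/\Gamma_l)(\mathsf H+\mathsf H^T)+\mathsf S=2\kappa_r(\mathbb 1+\bar n_l\mathbf e_1\mathbf e_1^T).
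$$

The matrix $\mathsf C-(\kappa_r/\Gamma_l)\mathbb 1$ is then positive definite, which implies Eq. (14).

## Appendix D: Derivation of the coherence function

Fix $p$ and define

$$
w_t(\eta)=\langle\eta|e^{\mathcal Lt}(\hat a_p\hat\rho)|\eta+e_p\rangle,\qquad A_f(t)=\frac1{\sqrt{n_p}}\sum_\eta f(\eta)w_t(\eta).
$$

Then $g_p^{(1)}=A_{f_0}$ with $f_0=\sqrt{(\eta_p+1)/n_p}$.

By complete positivity, $e^{\mathcal Lt}$ preserves the positivity of the block matrix

$$
\begin{pmatrix}\hat a_p\hat\rho\hat a_p^\dagger&\hat a_p\hat\rho\\ \hat\rho\hat a_p^\dagger&\hat\rho\end{pmatrix}.
$$

Thus $|w_t(\eta)|^2\le\mu_t(\eta)\pi(\eta+e_p)$, where $\mu_t$ is the diagonal of the evolved upper block and $\sum_\eta\mu_t(\eta)=n_p$. It follows that, for all $t$,

$$
|A_f(t)|\le\|f\|,\qquad\|f\|^2\equiv\sum_\eta|f(\eta)|^2\pi(\eta+e_p).\tag{D1}
$$

The same bound on $w_t$ allows us to differentiate under the sum for polynomially bounded $f$.

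The matrix elements of Eq. (1) give $\dot A_f=A_{(\tilde{\mathcal G}-\mathcal K)f}$. Here $\tilde{\mathcal G}$ is the generator with rates $\tilde c_\alpha(\eta)=\sqrt{c_\alpha(\eta)c_\alpha(\eta+e_p)}$, and

$$
\mathcal K=\frac{B_p}{2}\big(\sqrt{\eta_p+2}-\sqrt{\eta_p+1}\big)^2+\frac{D_p}{2}\big(\sqrt{\eta_p+1}-\sqrt{\eta_p}\big)^2.
$$

Integrating and using Eq. (D1), we obtain for any such $f$ and any $\tau>0$

$$
\sup_{t\ge0}\big|g_p^{(1)}(t)-e^{-t/\tau}\big|\le2\|f-f_0\|+\tau\big\|(\tilde{\mathcal G}-\mathcal K+\tau^{-1})f\big\|.\tag{D2}
$$

We estimate these norms with the moment bounds of Sec. C.3.

**Even sites.** For $p=2k$, take $f=f_0$. One has exactly $(\tilde{\mathcal G}-\mathcal K)f_0=\frac12(B_p-D_p)f_0$, and $B_p-D_p=-N\lambda_k+O(1+|\delta|)$. For $\tau=\tau_{2k}$, the last norm in Eq. (D2) is therefore $O(\sqrt N)$, which gives Eq. (15).

**Odd sites.** For $p=2k-1$, the rates $B_p$ and $D_p$ are affine functions of $\nu$, and both equal $\bar B_k$ at $\nu=m$. Hence there are constants $\zeta_i$ such that, for $\eta_p\ge Nx_k/2$,

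$$
\mathcal K=\frac{B_p+D_p}{8Nx_k}+O\Big(\frac{v(1+|\delta|)}{N^2}\Big),\qquad 
\frac{B_p+D_p}{8Nx_k}=\frac1{\tau_p}+\frac1N\sum_i\zeta_i(\nu_i-m_i).
$$

The remaining configurations have a probability smaller than any power of $1/N$, and $\mathcal K=O(v)$ everywhere. We choose

$$
f=1-\frac1{N^2}\sum_i\frac{\zeta_i\nu_i}{\lambda_i}.
$$

Since $\tilde c_\alpha-c_\alpha=O(v)$, Eq. (C1) gives

$$
\tilde{\mathcal G}f=\frac1N\sum_i\zeta_i(\nu_i-m_i)+O\Big(\frac{v(1+|\delta|)}{N^2}\Big).
$$

This cancels the fluctuating part of $\mathcal K$, so that $\|(\tilde{\mathcal G}-\mathcal K+\tau_p^{-1})f\|=O(N^{-3/2})$. In addition, $\|f-1\|=O(N^{-2})$ and $\|1-f_0\|^2\le\operatorname{Var}(\eta_p)/n_p^2=O(N^{-1})$. Since $\tau_p=O(N)$, Eq. (D2) completes the proof of Result 4.
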